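# The compact LIL for martingales in 2-smooth Banach spaces by counting exit times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cuny's compact law of the iterated logarithm for stationary (reverse) martingale differences in a 2-smooth Banach space. The maximal inequality on which it rests is derived from Chebyshev's inequality, Hopf's maximal inequality and the pigeonhole principle. The increments are never truncated and no exponential moment is computed. The argument also gives the weak type $(2,2)$, the endpoint of the range $p<2$ in Cuny's theorem.

## 1. Introduction

Let $\theta$ be a measure preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$, and let $Z$ be a random variable with values in a separable real Banach space $(\mathcal X,|\cdot|)$. With $L:=\max(1,\log)$, put
$$S_n(Z):=\sum_{i=0}^{n-1}Z\circ\theta^i,\qquad b_n:=\sqrt{2nL(L(n))}.$$

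**Definition 1.1.** The *compact law of the iterated logarithm* (CLIL) holds for $(Z\circ\theta^n)_{n\ge0}$ when, with probability one, the set $\{S_n(Z)/b_n:n\ge1\}$ has compact closure.

For independent summands we refer to Ledoux and Talagrand [10, Chapter 8]. For real martingales the basic result is the following. The direct case is due to Stout, and the reverse case follows from the invariance principle of Cuny and Merlevède.

**Theorem 1.2 ([16], [4, Corollary 2.5]).** *Let $\theta$ be ergodic and let $\xi$ be real and square integrable. If $(\xi\circ\theta^n)_{n\ge0}$ is a sequence of martingale differences, or of reverse martingale differences, then $\limsup_n S_n(\xi)/b_n=\|\xi\|_2$ a.s.*

Cuny [3, Theorem 2.3] showed that a second moment is enough for the CLIL of such sequences in any 2-smooth space. His main step is a weak $L^p$ bound, $p<2$, for the associated maximal function, which Pisier [13] had obtained for i.i.d. variables. He truncates and recentres the increments at a different level on each dyadic scale, and applies a Bennett type inequality derived from the work of Pinelis [12]. The truncation errors and the small scales are estimated separately, and the parameters are then tuned to $p$.

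We replace all of this by one counting argument, Proposition 2.4. A martingale with small quadratic variation can travel far only by leaving many successive balls. If its conditional variance is also small, most of these exits use little variance, and each such exit is unlikely by Chebyshev's inequality. Theorem 1.2 plays no part in the maximal inequality or in the CLIL. As in [3], it serves only to identify the limit points.

Several ideas are borrowed. The passage from a maximal inequality to the CLIL, the dyadic scales and the use of Hopf's inequality come from [13] and [3]. Deviation inequalities involving both the squares of the increments and their conditional expectations were proved by Bercu and Touati [2] on the line, and by Rakhlin and Sridharan [14] in 2-smooth spaces. These proofs use exponential supermartingales, combined in [14] with a regret bound for mirror descent. Giraudo [6] used [2] and the maximal ergodic theorem to bound LIL maximal functions of real orthomartingales. Restarting a sum at its exit times goes back to Hoffmann-Jørgensen [7], and our predictable cut-off is the one in Lenglart's inequality [11]. For the cluster set we adapt the classical arguments of Finkelstein [5] and Kuelbs [9].

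The results are stated in Section 2 and proved in Section 3. The Appendix checks that our description of the cluster set agrees with the one in [3].

## 2. Main results

We write $\|Z\|_2:=(\mathbb E|Z|^2)^{1/2}$ and $\|Z\|_{p,\infty}:=\sup_{t>0}t\,\mathbb P(|Z|>t)^{1/p}$. The dual of $\mathcal X$ is denoted by $\mathcal X^*$.

**Definition 2.1.** The space $\mathcal X$ is *2-smooth* if $|x+y|^2+|x-y|^2\le2|x|^2+C|y|^2$ for some $C$ and all $x,y$. Following [3], we call it *$(2,D)$-smooth*, with $D\ge1$, if moreover
$$\mathbb E|d_1+\dots+d_n|^2\le D^2\sum_{k=1}^n\mathbb E|d_k|^2\tag{1}$$
for all square integrable $\mathcal X$-valued martingale differences $d_1,\dots,d_n$.

Every 2-smooth space is $(2,D)$-smooth for some $D$, see [1]. Inequality (1) is the only geometric property that we use.

The maximal function of the LIL is
$$\mathcal M_2(Z):=\sup_{n\ge1}\frac{|S_n(Z)|}{\sqrt{nL(L(n))}}.$$
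We shall need Hopf's maximal inequality [8, p. 8]: for every integrable $g\ge0$ and every $t>0$,
$$\mathbb P\Big(\sup_{n\ge1}S_n(g)/n>t\Big)\le\mathbb E(g)/t.\tag{2}$$

### 2.1. Stationary (reverse) martingale differences

The map $\theta$ need not be invertible. Fix $\sigma$-algebras $\mathcal A\subset\mathcal B\subset\mathcal F$ such that either $\mathcal B=\theta^{-1}\mathcal A$ (the *direct case*) or $\mathcal A=\theta^{-1}\mathcal B$ (the *reverse case*). In the notation of [3], the pair $(\mathcal A,\mathcal B)$ is $(\mathcal F_0,\mathcal F_1)$ or $(\mathcal F^1,\mathcal F^0)$. Set
$$\mathcal D(\mathcal X):=\{d\in L^2(\Omega,\mathcal B,\mathcal X):\mathbb E(d|\mathcal A)=0\}.$$
For $d\in\mathcal D(\mathcal X)$, the variables $d\circ\theta^n$ are martingale differences in the direct case and reverse martingale differences in the reverse case. Define
$$K_d:=\{\mathbb E(\zeta d):\zeta\in L^2(\Omega,\mathcal F,\mathbb R),\ \|\zeta\|_2\le1\}.$$

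**Theorem 2.2.** *Let $\mathcal X$ be separable and $(2,D)$-smooth, and let $d\in\mathcal D(\mathcal X)$. Then, for every $1\le p\le2$,*
$$\|\mathcal M_2(d)\|_{p,\infty}\le250\,D\,\|d\|_2,\tag{3}$$
*and $(d\circ\theta^n)_{n\ge0}$ satisfies the CLIL. If $\theta$ is ergodic, then $K_d$ is compact, it is a.s. the cluster set of $(S_n(d)/b_n)_{n\ge1}$, and*
$$\limsup_n\frac{|S_n(d)|}{b_n}=\sup_{x^*\in\mathcal X^*,\,|x^*|\le1}\|x^*(d)\|_2\le\|d\|_2\qquad\text{a.s.}\tag{4}$$

**Remark 2.3.** For $p<2$, with a constant depending on $p$, this is Theorem 2.3 of [3]. We have not found the case $p=2$ in the literature. The weak norm cannot be replaced by the $L^2$ norm, even for real i.i.d. variables; see Siegmund [15].

### 2.2. A deviation inequality

The next statement does not require stationarity.

**Proposition 2.4.** *Let $\mathcal X$ be separable and $(2,D)$-smooth. Let $d_1,\dots,d_n$ be square integrable $\mathcal X$-valued martingale differences for a filtration $(\mathcal G_k)_{0\le k\le n}$. For $0\le k\le n$, set*
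$$M_k:=\sum_{i=1}^kd_i,\qquad W_k:=\sum_{i=1}^k\mathbb E(|d_i|^2|\mathcal G_{i-1}),\qquad V:=W_n+\sum_{i=1}^n|d_i|^2.$$
*Then, for every $v>0$ and every integer $m\ge1$,*
$$\mathbb P\Big(\max_{k\le n}|M_k|>18D\sqrt{mv},\ V\le v\Big)\le e^{-2m}\,\frac{\mathbb E(V)}{v}.\tag{5}$$

## 3. Proofs of the results

### 3.1. Proof of Proposition 2.4

Put $w:=v/m$ and $a:=8D\sqrt w$. Define stopping times by $\tau_0:=0$ and
$$\tau_j:=\inf\{k:\tau_{j-1}<k\le n,\ |M_k-M_{\tau_{j-1}}|>a\},\qquad\inf\emptyset:=\infty.$$
Call the $j$th exit *cheap* if the event
$$A_j:=\{\tau_j\le n,\ W_{\tau_j}-W_{\tau_{j-1}}\le w\}\in\mathcal G_{\tau_j}$$
occurs.

*The event in (5) forces many cheap exits.* Suppose that $V\le v$ and that there are only $r<2m$ exits. Then each $M_k$ is a sum of at most $r+1$ pieces of norm at most $a$ and of some of the increments $d_{\tau_1},\dots,d_{\tau_r}$. By the Cauchy–Schwarz inequality,
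$$|M_k|\le(r+1)a+\sum_{j=1}^r|d_{\tau_j}|\le2ma+\sqrt{2mv}\le18D\sqrt{mv}.$$
Hence, on the event in (5), there are at least $2m$ exits. Since $W_n\le mw$ there, fewer than $m$ of them fail to be cheap. So at least $m+1$ of the events $A_1,\dots,A_{2m}$ occur.

*Cheap exits are unlikely.* Let $j\ge1$ and $B\in\mathcal G_{\tau_{j-1}}$. Let $u_k$ be the indicator of
$$B\cap\{\tau_{j-1}<k\le\tau_j,\ W_k-W_{\tau_{j-1}}\le w\}.$$
Like $W_k$, the variable $u_k$ is $\mathcal G_{k-1}$-measurable, so the $u_kd_k$ are martingale differences. On $B\cap A_j$ their sum is $M_{\tau_j}-M_{\tau_{j-1}}$, whose norm exceeds $a$. By Chebyshev's inequality and (1),
$$a^2\,\mathbb P(B\cap A_j)\le D^2\,\mathbb E\sum_{k=1}^nu_k(W_k-W_{k-1})\le D^2\,\mathbb E\big(\mathbf 1_B\min(w,W_n)\big).$$
The last step holds because the indices $k$ with $u_k=1$, if any, form an interval starting at $\tau_{j-1}+1$, so that the sum telescopes. As $a^2=64D^2w$, we obtain
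$$\mathbb P(B\cap A_j)\le\mathbb P(B)/64\qquad\text{and}\qquad\mathbb P(A_j)\le\mathbb E(V)/w.$$

*Counting.* Since $A_i\in\mathcal G_{\tau_{j-1}}$ for $i<j$, these two bounds give, for $j_0<\dots<j_m$,
$$\mathbb P(A_{j_0}\cap\dots\cap A_{j_m})\le64^{-m}\,\mathbb E(V)/w.$$
The set $\{1,\dots,2m\}$ has $4^m$ subsets. The probability in (5) is therefore at most $m16^{-m}\mathbb E(V)/v$, and $m16^{-m}\le8^{-m}\le e^{-2m}$. ∎

### 3.2. Proof of the maximal inequality (3)

Let $g:=|d|^2+\mathbb E(|d|^2|\mathcal A)$, so that $\mathbb E(g)=2\|d\|_2^2$. For a given $n$, take
$$
\begin{aligned}
d_k&:=d\circ\theta^{k-1},&\mathcal G_k&:=\theta^{-k}\mathcal A&&\text{in the direct case},\\
d_k&:=d\circ\theta^{n-k},&\mathcal G_k&:=\theta^{-(n-k)}\mathcal B&&\text{in the reverse case}.
\end{aligned}
$$
In both cases Proposition 2.4 applies, with $V=S_n(g)$. Moreover $S_k(d)$ equals $M_k$ or $M_n-M_{n-k}$, so $\max_{k\le n}|S_k(d)|\le2\max_{k\le n}|M_k|$.

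Fix $\lambda>0$ and let $H:=\{\sup_nS_n(g)/n\le\lambda^2\}$. For $s\ge1$, let $m_s:=1+\lfloor\log s\rfloor$ and
$$E_s:=\Big\{\max_{k\le2^s}|S_k(d)|>36D\lambda\sqrt{m_s2^s}\Big\}.$$
By (2), and by (5) with $n=2^s$, $v=\lambda^22^s$ and $m=m_s$,
$$\mathbb P(H^c)\le\frac{2\|d\|_2^2}{\lambda^2},\qquad\mathbb P(E_s\cap H)\le\frac1{s^2}\,\frac{2\|d\|_2^2}{\lambda^2}.$$
If $2^{s-1}\le k<2^s$, then $s\le eL(k)$, whence $m_s\le3L(L(k))$ and $m_s2^s\le6kL(L(k))$. Since $36\sqrt6<90$,
$$\mathbb P\big(\mathcal M_2(d)>90D\lambda\big)\le\mathbb P(H^c)+\sum_{s\ge1}\mathbb P(E_s\cap H)\le\frac{6\|d\|_2^2}{\lambda^2}.$$
As $90\sqrt6<250$, this is (3) for $p=2$. The other cases follow because $\|\cdot\|_{p,\infty}\le\|\cdot\|_{2,\infty}$ on a probability space. ∎

### 3.3. Proof of the CLIL

Choose $\mathcal B$-measurable simple functions $f_j$ converging to $d$ in $L^2$, and put $d^{(j)}:=f_j-\mathbb E(f_j|\mathcal A)$. Then $d^{(j)}\in\mathcal D(\mathcal X)$ takes its values in a finite dimensional subspace, and $\|d-d^{(j)}\|_2\to0$. By (3), almost surely,
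$$\mathcal M_2(d^{(j)})<\infty\ \text{ for all }j,\qquad\inf_j\mathcal M_2(d-d^{(j)})=0.$$
Thus, almost surely, for every $\delta>0$ the sequence $(S_n(d)/b_n)$ stays within $\delta$ of a bounded finite dimensional set. It is therefore totally bounded. ∎

### 3.4. The cluster set and the proof of (4)

From now on $\theta$ is ergodic. The set $K_d$ is the image of the unit ball of a Hilbert space under a bounded linear map. It is convex and weakly compact, hence closed, and
$$\max_{x\in K_d}x^*(x)=\|x^*(d)\|_2\qquad\text{for all }x^*\in\mathcal X^*.\tag{6}$$

*Every cluster point lies in $K_d$.* By (6) and the Hahn–Banach theorem, the complement of $K_d$ is the union of the open half-spaces $\{x:x^*(x)>\|x^*(d)\|_2\}$. By separability, countably many of them cover it. By Theorem 1.2, almost surely none of these contains a cluster point of $(S_n(d)/b_n)$. Note that this argument is valid in every separable Banach space.

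*Every point of $K_d$ is a cluster point.* Cluster sets are closed and $K_d$ is separable. So it suffices to show that a fixed $x=\mathbb E(\zeta d)$, with $\|\zeta\|_2\le1$, is a.s. a cluster point. The variable $\xi:=\mathbb E(\zeta|\mathcal B)-\mathbb E(\zeta|\mathcal A)$ belongs to $\mathcal D(\mathbb R)$, and it satisfies $\|\xi\|_2\le1$ and $\mathbb E(\xi d)=x$.

Replace the system by its product with the shift of a sequence $(\varepsilon_k)_{k\in\mathbb Z}$ of independent symmetric signs. The product is ergodic, because the shift is mixing. Adjoin to $\mathcal A$ and $\mathcal B$ the signs with $k<0$ in the direct case, or those with $k>0$ in the reverse case, and adjoin $\varepsilon_0$ to $\mathcal B$. The assumptions of Section 2.1 still hold, and
$$\eta:=\xi+(1-\|\xi\|_2^2)^{1/2}\varepsilon_0\in\mathcal D(\mathbb R),\qquad\|\eta\|_2=1,\qquad\mathbb E(\eta d)=x.$$

By Theorem 1.2 for $\eta$ and the CLIL for $d$, the sequence $(S_n(d)/b_n,S_n(\eta)/b_n)$ has a.s. a cluster point of the form $(z,1)$. By the first step, applied to $(d,\eta)\in\mathcal D(\mathcal X\times\mathbb R)$, almost surely every such point can be written
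$$(z,1)=\big(\mathbb E(\zeta'd),\mathbb E(\zeta'\eta)\big)\qquad\text{with }\|\zeta'\|_2\le1.$$
The second coordinate is a case of equality in the Cauchy–Schwarz inequality. Hence $\zeta'=\eta$ and $z=x$. So $x$ is a.s. a cluster point of $(S_n(d)/b_n)$, and this event does not involve the signs.

Thus $K_d$ is a.s. the cluster set of a relatively compact sequence. It follows that $K_d$ is compact and that $\limsup_n|S_n(d)|/b_n=\max_{x\in K_d}|x|$ a.s. Together with (6), this gives (4) and completes the proof of Theorem 2.2. ∎

## Appendix: Two descriptions of the cluster set

In [3], following [9], the cluster set is the unit ball of a Hilbert space $\mathcal H_d\subset\mathcal X$. This space is the completion of the set of vectors $\mathbb E(x^*(d)d)$, $x^*\in\mathcal X^*$, for the norm $\|x^*(d)\|_2$.

Let $R$ be the closure of $\{x^*(d):x^*\in\mathcal X^*\}$ in $L^2(\Omega,\mathcal F,\mathbb R)$, and let $T\zeta:=\mathbb E(\zeta d)$. Since $x^*(T\zeta)=\mathbb E(\zeta x^*(d))$, the kernel of $T$ is $R^\perp$. So $T$ maps $R$ isometrically onto $\mathcal H_d$ and vanishes on $R^\perp$. The unit ball of $\mathcal H_d$ is therefore the image under $T$ of the unit ball of $L^2$, which is $K_d$.
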